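# Representations of Legendrian contact homology with prescribed monodromy, and colored knot polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leverson and Rutherford expressed the total number of $n$-dimensional representations of the Chekanov–Eliashberg algebra over $\mathbb F_q$ as a ruling polynomial colored by a one-row partition. We compute the number of representations with any prescribed monodromy, on any differential graded vector space, for every grading modulus $m\ge0$. Each Fourier coefficient of this count is a product of colored ruling polynomials evaluated at powers of $q$. For $m=1,2$ the factors are specializations of colored Kauffman and composite HOMFLY-PT polynomials, so all these counts are invariants of the framed knot type. For generic monodromy the counts give extremal LMOV invariants.

## 1. Introduction

### 1.1 The problem

We use the conventions of [LR]. Let $K\subset\mathbb R^3$ be a Legendrian knot. Its Chekanov–Eliashberg DGA is generated by the Reeb chords and one invertible element $t$.

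Let $m\ge0$ divide $2r(K)$, with $\mathbb Z/0=\mathbb Z$. As in [LR], whenever we count $m$-graded representations over $\mathbb F_q$, we assume that $r(K)=0$ if $m$ is even and that $q$ is even if $m$ is odd. Put $z_d=q^{d/2}-q^{-d/2}$ and $z=z_1$.

Write $[l]=1$ if $l\equiv0 \pmod m$ and $[l]=0$ otherwise. Define $\psi:\mathbb Z\to\mathbb Z$ by
$$\psi(0)=1,\qquad \psi(l-1)+\psi(l)=2[l].$$
Then $\psi(-l)=\psi(l-1)$, so $\psi(l)+\psi(-l)=2[l]$. For odd $m$, the function $\psi$ is $m$-periodic.

Let $V$ be a graded $\mathbb F_q$-vector space with a basis of degrees $v_1,\dots,v_n$ and a differential $d_V$ of degree $1$ mod $m$. Let $G$ be the group of automorphisms of degree $0$ mod $m$ commuting with $d_V$. For $g\in G$ put
$$\mathcal N_V(g)=q^{-\nu(V)/2}\,\#\{m\text{-graded representations } f \text{ on }(V,d_V)\text{ with } f(t)=-g\},$$
where $\nu(V)=\sum_x\sum_{i,j}\psi(|x|+v_i-v_j)$ and $x$ runs over the Reeb chords. By [LR, Definition 3.4, Lemma 6.4], the representation numbers are
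$$\mathrm{Rep}_m(K,(V,d_V),T)=\frac1{|G|}\sum_{g\in G,\ -g\in T}\mathcal N_V(g).$$
They are Legendrian isotopy invariants [LR, §3.3]. Our aim is to compute the class function $\mathcal N_V$.

### 1.2 Previous results

- In dimension one, Henry and Rutherford [HR] identified the total count with the ruling polynomial. Leverson [Le] proved that $f(t)=-1$ for even $m$.
- For $V=\mathbb F_q^n$ in degree $0$ and $m\ne1$, [LR, Theorem B] computes the *average* of $\mathcal N_V$. For $m=2$ it is a specialization of the one-row colored HOMFLY-PT polynomial.
- Murray and Rutherford [MR] computed this average for $m=1$ and identified it with a specialization of the one-row colored Kauffman polynomial.
- [LR, Theorem A] computes sums over Bruhat cells and over triangular differentials. For $V$ in one degree and $m\neq1$, such sums detect exactly the unipotent characters of $GL_n(\mathbb F_q)$. The number of these is independent of $q$, while there are about $q^n$ conjugacy classes.

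Categorical interpretations of the total counts appear in [Mu, GH].

### 1.3 Colored ruling polynomials

A normal ruling pairs the strands of a front on each generic vertical line. The branches of a cusp are paired, and two crossing strands are not. At a crossing, the pairing either follows the strands or keeps its positions. The second case is a *switch*. It is allowed only if the two pairs are not interlaced and, for an $m$-graded ruling, the Maslov potentials agree mod $m$. A ruling decomposes the front into closed curves called *eyes*. Its weight is $z^{\#\text{switches}-\#\text{right cusps}}$.

A ruling of a satellite $S(K,w)$ is *reduced* if, outside the pattern, it never pairs two parallel copies of one strand of $K$. It suffices to check this at one point of $K$ ([NR, Lemmas 3.3, 3.4]; see [MR, §2.3]). The total weight $\widetilde R^m(w)$ of the reduced $m$-graded rulings is a Legendrian invariant of $K$ [NR].

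Let $\mathsf H_k$ be the Hecke algebra with relations $\tau_i^2=1+z\tau_i$. Identify its basis element $\tau_w$ with the positive permutation braid $w$. For $\lambda\vdash k$, let $Y_\lambda$ be the primitive idempotent of [AM], labelled so that $\tau_iY_{(k)}=q^{1/2}Y_{(k)}$. Its coefficients lie in $\mathbb Z[q^{\pm1/2}]$ with the elements $q^r-1$ inverted.

Let $\boldsymbol\lambda=(\lambda_e)_{e\in\mathbb Z/m}$ be partitions, almost all empty. Stack the patterns $Y_{\lambda_e}$, giving the $e$-th one Maslov potential $e$, and define by linearity
$$R^m_{\boldsymbol\lambda}(q)=\widetilde R^m\Big(\bigotimes_eY_{\lambda_e}\Big).$$
This makes sense whenever $m\mid 2r(K)$. For a single partition we write $R^m_\lambda$; in that case all rulings are reduced if $m\ne1$. The colored ruling polynomials of [LR] and [MR] are the $R^m_{(n)}$.

### 1.4 New results

A *type* is a pair $(\sigma,e)$, where $\sigma$ is an irreducible cuspidal representation of some $GL_{d_\sigma}(\mathbb F_q)$ and $e\in\mathbb Z/m$.

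If $d_V=0$, then $G=\prod_{e\in\mathbb Z/m}GL(V^e)$. Its irreducible characters $\chi_\Lambda$ are indexed by the partition-valued functions $\Lambda$ on types with $\sum_\sigma d_\sigma|\Lambda(\sigma,e)|=\dim V^e$. The labelling is fixed in §3.

Let $\Theta(\sigma,e)=(\sigma^\vee,e+1)$. We identify an orbit $O$ of $\Theta$ with $\mathbb Z/m_O$ by $j\mapsto\Theta^j(\sigma,0)$. Here $m_O=m$, except that $m_O=2m$ when $m$ is odd and $\sigma\not\cong\sigma^\vee$. Put $d_O=d_\sigma$.

**Theorem 1.** *Let $m\geq 0$.*

*(a) If $d_V=0$, then*
$$\mathcal N_V=\sum_\Lambda\Big(\prod_O R^{m_O}_{\Lambda|_O}\big(q^{d_O}\big)\Big)\chi_\Lambda .$$

*(b) In general $\mathcal N_V(g)=\mathcal N_{H}(g_*)$, where $H=H(V,d_V)$ has zero differential and $g_*$ is the induced map.*

For even $m$ and $V$ in degree $0$, the coefficient of $\chi_\Lambda$ is simply $\prod_\sigma R^m_{\Lambda(\sigma)}(q^{d_\sigma})$. For $V$ in degree $0$, the coefficient of the trivial character is [LR, Theorem B] when $m\ne1$ and the counting theorem of [MR] when $m=1$.

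Give $K$ its contact framing. Let $\mathbf F_\lambda$ be its framed $\lambda$-colored Kauffman polynomial. Let $\mathbf P_{\lambda,\kappa}$ be its framed composite HOMFLY-PT polynomial, so that $\mathbf P_{\lambda,\varnothing}$ is the usual $\lambda$-colored polynomial. The definitions are recalled in §6.

**Theorem 2.** *For every Legendrian knot and all partitions $\lambda,\kappa$, these invariants are regular at $a^{-1}=0$, and*
$$\mathbf F_\lambda|_{a^{-1}=0}=R^1_\lambda,\qquad \mathbf P_{\lambda,\kappa}|_{a^{-1}=0}=R^2_{(\lambda,\kappa)}.$$

The Kauffman case $\lambda=(n)$ is due to [MR]. The HOMFLY-PT case $\kappa=\varnothing$ follows at once from [Ru], as in [LR].

**Corollary.** *For $m=1,2$, every representation number $\mathrm{Rep}_m(K,(V,d_V),T)$ depends on $K$ only through its framed knot type.*

For example, if $m=1$, the coefficient of $\chi_\Lambda$ is the value at $a^{-1}=0$ of
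$$\prod_{\sigma\cong\sigma^\vee}\mathbf F_{\Lambda(\sigma)}(a,q^{d_\sigma})\prod_{\{\sigma\not\cong\sigma^\vee\}}\mathbf P_{\Lambda(\sigma),\Lambda(\sigma^\vee)}(a,q^{d_\sigma}).$$

Now let $m$ be even and let $V$ lie in degree $0$. In variables $y_1,\dots,y_l$ put
$$\Omega(y;q)=\sum_\lambda R^m_\lambda(q)\,s_{\lambda'}\big(y_jq^{1/2-i}:\ 1\le j\le l,\ i\ge1\big),$$
where $s_{\lambda'}$ is the Schur function of the transposed partition. For $0\neq\alpha\in\mathbb N^l$, define rational functions $E_\alpha$ of $q^{1/2}$ by
$$\log\Omega=\sum_{r\ge1}\sum_{\alpha}\frac{E_\alpha(q^r)}{r\,z_r^2}\,y^{r\alpha}.$$
For distinct $\zeta_1,\dots,\zeta_l\in\mathbb F_q^*$, let $g_\alpha$ be the diagonal matrix having eigenvalue $\zeta_j$ with multiplicity $\alpha_j$. Let $L_\alpha$ be its centralizer, and write $\zeta^\alpha=\prod_j\zeta_j^{\alpha_j}$.

**Theorem 3.** *(a) We have*
$$\sum_{\alpha\in\mathbb N^l}\frac{q^{\frac12\sum\alpha_j^2}}{|L_\alpha|}\,\mathcal N(g_\alpha)\,y^\alpha=\exp\Bigg(\sum_{r\ge1}\ \sum_{\alpha\ne0,\ \zeta^\alpha=1}\frac{E_\alpha(q^r)}{r(1-q^{-r})}\,y^{r\alpha}\Bigg).$$

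*(b) Suppose $\zeta^\alpha=1$, and $\zeta^\beta\ne1$ for all other nonzero $\beta\le\alpha$. Then the number of conjugacy classes of representations with $-f(t)$ conjugate to $g_\alpha$ is*
$$q^{(\nu(V)+2-\sum\alpha_j^2)/2}\,E_\alpha(q).$$

*(c) $E_\alpha\in\mathbb Z[z^2]$ for every $\alpha$.*

For $m=2$, Theorem 2 shows that the Schur coefficients of $z^{-2}\sum E_\alpha y^\alpha$ are, up to sign and transposition, the $a^{-1}=0$ parts of the LMOV invariants of the framed knot. In that case (c) also follows from the framed LMOV theorem of Liu, Peng and Zhu [LPZ]. The new assertions are (a), (b), and (c) for the other even $m$. Related conjectures for torus links appear in [DDP].

**Example.** For the right-handed trefoil of [LR] and $m=0$,
$$R_{(1)}=z+2z^{-1},\qquad R_{(2)}=\frac{q^6+q^3+q^2+1}{|GL_2(\mathbb F_q)|},\qquad R_{(1,1)}=\frac{q^6+q^4+q^3+1}{q\,|GL_2(\mathbb F_q)|}.$$
The sign character of $GL_2(\mathbb F_2)=S_3$ is cuspidal. Theorem 1 therefore gives
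$$\mathcal N=\tfrac{77}6+\tfrac{89}{12}\,\mathrm{St}+\tfrac{17}6\,\mathrm{sgn}.$$
So there are $122$, $40$ or $33$ representations sending $t$ to a given element of order $1$, $2$ or $3$. The last two numbers were found by computer in [LR, §6.1].

**Sources of the method.** Section 4 extends the rank one analysis of [HR] to strands colored by cuspidal representations; compare [Ha]. The braiding of cuspidal representations goes back to [HL, JS]. Departures and returns come from [NS], and the use of generic eigenvalues from [HLR].

## 2. A matrix model

Until the proof of Theorem 1(b), assume $d_V=0$. Degrees are taken mod $m$, except inside $\psi$. Put $\gamma=\sum_e(\dim V^e)^2$.

Put $K$ in plat position, with $c$ left and $c$ right cusps. A *strand* runs from a left cusp to a right cusp. Traverse $K$ so that the top left cusp is passed upward. Choose a Maslov potential $\mu$ that is even exactly on the strands traversed rightward. It takes values in $\mathbb Z$ for even $m$ and in $\mathbb Z/2m$ for odd $m$.

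Attach to each strand $S$ a copy $V_S$ of $V$, with degrees raised by $\mu(S)$. On a vertical line, let $C=\bigoplus V_S$, ordered from the top. Let $B_j(b)$ be the identity matrix with
$$\begin{pmatrix}b&1\\1&0\end{pmatrix}$$
inserted in block positions $j,j+1$.

Given $\ell,r\in G^c$, let $M(\ell;r)$ be the number of ways to carry out the following process.

1. Start at the left with the endomorphism $D$ of $C$ whose only nonzero blocks are $D_{2i-1,2i}=\ell_i$.
2. At a crossing of strands $S,S'$ arriving in positions $j,j+1$, require $D_{j,j+1}=0$. Choose a degree $0$ map $b:V_{S'}\to V_S$, and replace $D$ by $B_j(b)^{-1}DB_j(b)$.
3. At the right end, require $D_{2i-1,2i}=r_i$ for all $i$.

The matrix $D$ stays strictly block upper triangular.

View $\ell_i$ and $r_i$ as maps from the lower branch of a cusp to the upper branch. Composing these maps or their inverses around $K$ gives a holonomy $h\in G$. The count is unchanged by changes of basis in the $V_S$. So $M(\ell;r)=M(h)$ for a class function $M$ on $G$.

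Let $\nu_\times$ be the contribution of the front crossings to $\nu(V)$.

**Lemma 1.** *We have $\mathcal N_V(g)=q^{(c\gamma-\nu_\times)/2}M\big((-1)^{c-1}g^{\pm1}\big)$, where the sign in the exponent is independent of $g$.*

*Proof.* Use Ng's resolution [Ng], with the base point on the loop of a right cusp. Apart from the $c$ loops, every disk is bounded by two paths running rightward from a left cusp to its positive corner.

In the sign convention of [LR, §2.1], the factor $\iota'\iota_0$ is the same for both positive quadrants of a chord, and the two negative quadrants have opposite signs. After negating some generators, a crossing $x$ contributes $x$ in its top quadrant and $-x$ in its bottom quadrant.

For $i<j$, let $D_{ij}$ be the sum of the words of the partial disks that end on a vertical line between positions $i$ and $j$. A crossing has $\partial x=\pm D_{j,j+1}$. A right cusp has $\partial x=\pm(D_{2i-1,2i}+1)$, with $t^{\pm1}$ replacing $1$ at the base point.

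Passing a crossing $x$ sets $D'_{j,j+1}=0$ and, for $i<j$ and $p>j+1$,
$$D'_{j,p}=D_{j+1,p},\quad D'_{j+1,p}=D_{j,p}-xD_{j+1,p},\quad D'_{i,j}=D_{i,j+1}+D_{i,j}x,\quad D'_{i,j+1}=D_{i,j}.$$
Thus $f\circ\partial=0$ describes the process above, with all $\ell_i=1$, one $r_i=g^{\pm1}$, and the other $r_i=-1$.

Each right cusp generator has degree $1$ and occurs in no differential, so its value is free. With its share of the normalization, it contributes $q$ to the power
$$\sum_{i,j}\Big([1+v_i-v_j]-\tfrac12\psi(1+v_i-v_j)\Big)=\tfrac12\sum_{i,j}\psi(v_i-v_j)=\frac\gamma2.\qquad\square$$

## 3. Characters as Hecke traces

Let $\sigma$ be a cuspidal representation of $GL_d(\mathbb F_q)$, with central character $\omega_\sigma$. By [Gr], $\dim\sigma=\prod_{i<d}(q^i-1)$. Hence $|GL_d(\mathbb F_q)|/\dim\sigma=q^{d^2/2}z_d$.

Realize every cuspidal representation by unitary matrices in such a way that $\sigma^\vee=\bar\sigma$. This is possible because self-dual irreducible representations of $GL_d(\mathbb F_q)$ are real [Pr]. Writing $\mathsf s$ for the flip of tensor factors, Schur orthogonality gives
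$$\sum_{b\in GL_d(\mathbb F_q)}\sigma'(b)\otimes\sigma(-b^{-1})=\delta_{\sigma,\sigma'}\,\omega_\sigma(-1)\,q^{d^2/2}z_d\ \mathsf s.\tag{1}$$

Fix $\Lambda$. List each type $(\sigma,e)$ exactly $|\Lambda(\sigma,e)|$ times, with equal types adjacent, as $(\sigma_1,e_1),\dots,(\sigma_k,e_k)$. Write $V=W_1\oplus\dots\oplus W_k$, where $W_i=\mathbb F_q^{d_i}$ has degree $e_i$ and $d_i=d_{\sigma_i}$.

Let $P\subset G$ be the block upper triangular subgroup. It acts on $\Sigma=\bigotimes\sigma_i$ through its diagonal blocks, and
$$\frac{\dim\Sigma}{|P|}=q^{-\gamma/2}\prod_iz_{d_i}^{-1}.\tag{2}$$

Let $I=\{\phi:G\to\Sigma\mid\phi(gp)=\Sigma(p)^{-1}\phi(g)\}$ be the induced representation. If the $i$-th and $(i+1)$-st types agree, put
$$(T_i\phi)(g)=\sum_b\mathsf s_i\,\phi(gB_i(b)),$$
where $b$ runs over all $d_i\times d_i$ matrices and $\mathsf s_i$ flips factors $i$ and $i+1$.

These are the standard intertwining operators of Harish-Chandra theory [HL, JS]. They satisfy the braid relations. Their products $T_w$, for the permutations $w$ preserving the list of types, form a basis of $\mathrm{End}_G(I)$. No other double coset of $P$ supports an intertwiner.

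We check the quadratic relation, since its sign matters. Write $\sigma=\sigma_i$ and $d=d_i$. Then $T_i^2\phi(g)=\sum_{b,b'}\phi(gB_i(b)B_i(b'))$. The terms with $b'=0$ give $q^{d^2}\phi(g)$. Those with $b'$ nonzero and singular lie in double cosets supporting no intertwiner. For invertible $b'$, we use (1) and the identity
$$B(b)B(b')=B(b+b'^{-1})\begin{pmatrix}b'&1\\0&-b'^{-1}\end{pmatrix}.$$
This gives $T_i^2=q^{d^2}+\omega_\sigma(-1)q^{d^2/2}z_dT_i$. Hence
$$\tau_i=\omega_\sigma(-1)\,q^{-d^2/2}\,T_i\qquad\text{satisfies}\qquad\tau_i^2=1+z_d\tau_i.\tag{3}$$

So $\mathrm{End}_G(I)$ is a tensor product of Hecke algebras with parameters $q^{d_\sigma}$. Our labelling of the irreducible characters is
$$\chi_\Lambda(g)=\mathrm{tr}\Big(g\cdot\bigotimes_{(\sigma,e)}Y_{\Lambda(\sigma,e)}(q^{d_\sigma})\ \Big|\ I\Big).\tag{4}$$
Any primitive idempotents with the same partitions give the same character.

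For a reduced word $i_1\cdots i_p$ of $w$, put $B_w(\mathbf b)=B_{i_1}(b_1)\cdots B_{i_p}(b_p)$ and $\mathsf s_w=\mathsf s_{i_1}\cdots\mathsf s_{i_p}$. Computing the trace on $I$ coset by coset gives
$$\mathrm{tr}(hT_w)=\frac1{|P|}\sum_{\substack{g\in G,\ \mathbf b,\ u\in P\\ g^{-1}hg=B_w(\mathbf b)u}}\mathrm{tr}(\mathsf s_w\Sigma(u)).$$

Take $\ell=(B_w(\mathbf b),1,\dots,1)$ and $r\in P^c$. The holonomy is $B_w(\mathbf b)u(r)$, where $u(r)$ is a product of the $r_i^{\pm1}$. It takes each value in $P$ exactly $|P|^{c-1}$ times. Therefore
$$\frac1{|G|}\sum_hM(h)\,\mathrm{tr}(hT_w)=\frac{\mathcal W}{|P|^c},\tag{5}$$
where
$$\mathcal W=\sum_{\mathbf b,\ r\in P^c}M\big(B_w(\mathbf b),1,\dots,1;r\big)\,\mathrm{tr}\big(\mathsf s_w\Sigma(u(r))\big).$$

## 4. From Hecke traces to rulings

### 4.1 The cable

Form the $k$-copy of $K$, and insert $w$, read from left to right, in the lower branch of the top left cusp. Depending on the orientation, this is the satellite with pattern $w$ or with its reverse. The distinction is harmless, since reversal takes $Y_\lambda$ to another primitive idempotent with partition $\lambda$.

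Each cusp of $K$ gives a cluster of crossings. *A ruling is reduced if and only if it has no switch in these clusters.* Absence of switches clearly gives the reduced condition next to a cusp, hence everywhere.

For the converse, consider a left cusp. Its cluster changes the order $u_1l_1\cdots u_kl_k$ of upper and lower branches to $u_1\cdots u_kl_1\cdots l_k$. The last crossing of each $u_j$ with $j>1$ is with $l_1$. So the first switch on $l_1$ would leave $u_1$ paired with some $u_j$. A reduced ruling therefore has no switch on $l_1$. Delete $u_1,l_1$ and repeat. Right cusps are symmetric.

Call the part of the diagram between the left and right clusters the *cable*. Reduced rulings are the rulings of the cable that begin and end with the *standard pairing* $\rho_0$, which pairs $u_i$ with $l_i$ at each cusp.

Give the $i$-th copy of the strand $S$ the space $W_i\subset V_S$ and the type $\Theta^{\mu(S)}(\sigma_i,e_i)$. On a vertical line, number the strands $1,\dots,N$ from the top. Let $U_j$ and $\pi_j$ be the space and the cuspidal representation in position $j$. Thus $C=\bigoplus U_j$.

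### 4.2 States

Let $X$ be the set of degree $1$ endomorphisms of $C$ that are strictly block upper triangular for this decomposition. Let $\mathcal P$ be the group of block upper triangular automorphisms of degree $0$. It acts on $X$ by conjugation, and on $\bigotimes\pi_j$ through its diagonal blocks. Define the space of coinvariants
$$\mathcal H=\Big(\mathbb C[X]\otimes\bigotimes_j\pi_j\Big)_{\mathcal P},\qquad\text{so that}\quad[gDg^{-1},g\xi]=[D,\xi].$$

A crossing in positions $j,j+1$ defines a map between the spaces $\mathcal H$ on its two sides:
$$[D,\xi]\longmapsto\begin{cases}\sum_b\,[B_j(b)^{-1}DB_j(b),\ \mathsf s_j\xi]&\text{if }D_{j,j+1}=0,\\0&\text{otherwise.}\end{cases}$$
Here $b:U_{j+1}\to U_j$ runs over maps of degree $0$. The map is well defined. Indeed, for $g\in\mathcal P$ we have $gB_j(b')=B_j(b)g'$, where $b'\mapsto b$ is a bijection and $g'$ is triangular, with the diagonal blocks of $g$ in the new order.

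Call a pairing $\rho$ *admissible* if, in each pair, the type of the upper strand is $\Theta$ of the type of the lower strand. For such $\rho$, let $D_\rho$ have an identity block for each pair and no other nonzero blocks. Let $\xi_\rho$ be the product over the pairs of the canonical tensors in $\pi\otimes\pi^\vee$. Put $|\rho\rangle=[D_\rho,\xi_\rho]$.

At the right end we define a functional on $\mathcal H$. It vanishes on $[D,\xi]$ unless all blocks $D_{SS}:V_S\to V_S$ vanish and the block $r_i$ of $D$ at each right cusp of $K$ lies in $P$. In that case it contracts $\xi$ at each cusp using $\Sigma(r_i^{\pm1})$, where $r_i^{\pm1}$ is the transport in the direction of traversal. This is $\mathcal P$-invariant, since conjugation replaces $r_i$ by $g_{SS}r_ig_{S'S'}^{-1}$, where $S,S'$ are the two branches.

A block permutation matrix in $P$ is the identity. So the functional takes the value $(\dim\Sigma)^c$ on $|\rho_0\rangle$ and vanishes on every other $|\rho\rangle$.

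**Lemma 2.** *Applying all crossings of the cable to $|\rho_0\rangle$, followed by this functional, gives $\mathcal W$.*

*Proof.* The crossings of $w$ impose no condition, and they change $\ell_1$ from $1$ to $B_w(\mathbf b)$.

If blocks are indexed by strands rather than positions, conjugation by $B_j(b)$ becomes conjugation by $1+b$. Consider the $k^2$ crossings above a crossing of $S$ and $S'$. Their operators $1+b$ commute, and their product is $1$ plus an arbitrary degree $0$ map $V_{S'}\to V_S$. None of them changes the block $D_{SS'}$ or the zero blocks $D_{SS},D_{S'S'},D_{S'S}$. So the $k^2$ conditions together say that $D_{SS'}=0$.

We are thus summing over the process of §2, with $r\in P^c$. The crossings only permute the factors of $\xi_{\rho_0}$, and contracting around $K$ gives $\mathrm{tr}(\mathsf s_w\Sigma(u(r)))$. $\square$

**Lemma 3.** *Let $\rho$ be admissible, and let $\rho'$ be the pairing that follows the strands through a crossing in positions $j,j+1$. If $\rho(j)=j+1$, the crossing kills $|\rho\rangle$. Otherwise it sends $|\rho\rangle$ to:*

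1. *$|\rho'\rangle$, if the two strands have different degrees;*
2. *$q^{\dim U_j\dim U_{j+1}}|\rho'\rangle$, if the degrees agree and the pairs are interlaced;*
3. *$|\rho'\rangle+\delta_{\pi_j,\pi_{j+1}}\,\omega_{\pi_j}(-1)\,q^{d^2/2}z_d\,|\rho\rangle$ with $d=\dim U_j$, if the degrees agree and the pairs are not interlaced.*

*Proof.* The first assertion and case 1 are immediate. Assume the degrees agree. Order the remaining positions by
$$j+2\prec\dots\prec N\prec1\prec\dots\prec j-1.$$
The two pairs are interlaced exactly when $\rho(j)\prec\rho(j+1)$.

Call $D$ *matched* if the basis vectors come in pairs $\{u,\hat u\}$, and $D$ sends the lower member of each pair to the upper member and the upper member to $0$. We use the following extension property.

(E) Let $D$ be matched. Let $u,u'$ be basis vectors of $U_j\oplus U_{j+1}$ whose partners lie in positions $p\succ p'$. Then the matrix unit $u\mapsto u'$ commutes with $D$ after adding a strictly block upper triangular map supported on the positions $p,p'$.

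To see this, suppose first that $p$ and $p'$ are on the same side of the crossing. Then $p'<p$, and we add $\hat u\mapsto\hat u'$. Otherwise $Du=\hat u$ and $u'=D\hat u'$, and nothing needs to be added.

*Case 2.* By (E), every $1+b$ extends to a unipotent element of $\mathcal P$ commuting with $D_\rho$, with its extra entries away from positions $j,j+1$. So every $b$ contributes the same class as $b=0$, namely $|\rho'\rangle$.

*Case 3.* The term $b=0$ gives $|\rho'\rangle$. If $b$ is invertible, then
$$B(b)=\begin{pmatrix}1&0\\b^{-1}&1\end{pmatrix}\begin{pmatrix}b&1\\0&-b^{-1}\end{pmatrix}.$$
By (E), the first factor extends to an automorphism commuting with $D_\rho$. Hence $B_j(b)^{-1}D_\rho B_j(b)=g^{-1}D_\rho g$, where $g$ is triangular and its only nontrivial diagonal blocks are $b$ and $-b^{-1}$. This term equals $[D_\rho,g\,\mathsf s_j\xi_\rho]$. By (1), the sum over invertible $b$ is the stated multiple of $|\rho\rangle$.

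Finally, suppose that $b$ has rank $s>0$ and is not invertible. The block diagonal stabilizer of $D_\rho$ surjects onto $GL(U_j)\times GL(U_{j+1})$. So, at the cost of changing the tensor, we may assume that $b$ is the identity on the first $s$ basis vectors and zero on the rest.

The calculation then splits as a direct sum of the invertible case and the zero case. The new differential is thus $\mathcal P$-conjugate to a matched one, $D'$. In each of the positions $j,j+1$, the first $s$ basis vectors have their partners in one of the positions $\rho(j),\rho(j+1)$, and the remaining vectors have their partners in the other.

In at least one of the two positions, both sets of vectors are nonempty. By (E), the stabilizer of $D'$ induces there the whole unipotent radical of a proper parabolic subgroup, while acting trivially on all other diagonal blocks. A cuspidal representation has no coinvariants under such a radical. Hence $[D',\xi]=0$ for every $\xi$. $\square$

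## 5. Proof of Theorem 1

By Lemma 3, only reduced rulings in which every switch joins two strands of the same type contribute to $\mathcal W$. Call these rulings *typed*.

Give a crossing of the cable the weight $\dim U_j\dim U_{j+1}$. In a typed ruling, a degree $0$ crossing that is not a switch is a *return* if the pairs on its left are interlaced, and a *departure* otherwise. Let $\mathrm{sw}$, $\mathrm{ret}$ and $\mathrm{dep}$ be the total weights of the switches, returns and departures. Let $\|w\|$ be the total weight of the crossings of $w$. Lemmas 2 and 3 give
$$\mathcal W=(\dim\Sigma)^c\sum_{\text{typed rulings}}q^{\mathrm{ret}+\mathrm{sw}/2}\prod_{\text{switches}}\omega_\pi(-1)\,z_{d_\pi},\tag{6}$$
where $\pi$ is the cuspidal representation at the switch.

**Lemma 4.** *Every typed ruling satisfies $\nu_\times+\|w\|=\mathrm{sw}+2\,\mathrm{ret}$. Moreover, $\nu(V)$ depends only on the grading of $V$ mod $m$.*

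*Proof.* On a vertical line through $K$, put
$$Q=\tfrac12\sum_{S\text{ above }S'}\ \sum_{i,j}\psi\big(\mu(S)+v_i-\mu(S')-v_j\big).$$
Let $\Delta$ denote the change from the left end to the right end. Since $\frac12(\psi(-l)-\psi(l))=[l]-\psi(l)$, we have
$$\Delta Q=\sum_{\text{crossings }x}\ \sum_{i,j}\big[\,|x|+v_i-v_j\big]-\nu_\times.\tag{7}$$
For a typed ruling, the double sum equals $\mathrm{sw}+\mathrm{ret}+\mathrm{dep}-\|w\|$. It therefore suffices to prove $\Delta Q=\mathrm{dep}-\mathrm{ret}$.

Each eye $A$ has a constant dimension $d_A$, upper degree $e_A$ and lower degree $e_A-1$. For two eyes $A,B$, put $l=e_A-e_B$. Let $\Pi$ be the sum over unordered pairs of eyes of $d_Ad_B$ times
$$\begin{cases}0&\text{if they are nested},\\ [l]&\text{if they are interlaced},\\ [l]-[l-1]&\text{if $A$ lies entirely above $B$}.\end{cases}$$
A passage between nested and interlaced occurs at a crossing of degree $\pm l$. A passage between "$A$ above $B$" and interlaced occurs at a crossing of degree $\pm(l-1)$. Switches do not change $\Pi$. Hence $\Delta\Pi=\mathrm{dep}-\mathrm{ret}$.

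At either end, take two eyes at different cusps of $K$, with $A$ above $B$. Their contribution to $Q$ is $d_Ad_B([l]+[l+1])$, because
$$\tfrac12\big(\psi(l-1)+2\psi(l)+\psi(l+1)\big)=[l]+[l+1].$$
Their contribution to $Q-\Pi$ is therefore $d_Ad_B([l-1]+[l+1])$, which is symmetric in $A$ and $B$.

So at either end, $Q-\Pi$ is the sum of this symmetric expression over *all* pairs of eyes, plus one correction for each cusp. The sum is constant along the ruling, and the correction is the same for every cusp. Thus $\Delta Q=\Delta\Pi$, as required.

The evaluation of $Q$ at the ends uses no ruling, and it shows that $\Delta Q$ depends only on degrees mod $m$. By (7), the same holds for $\nu_\times$. It holds for the right cusp terms by the last display in the proof of Lemma 1. $\square$

**Proof of Theorem 1(a).** Combine Lemma 1 with (2), (3), (5) and (6). By Lemma 4, all powers of $q$ cancel, and we obtain
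$$\frac1{|G|}\sum_g\mathcal N_V(g^{\pm1})\,\mathrm{tr}(g\tau_w)=\sum_{\text{typed rulings}}\varepsilon\ \prod_iz_{d_i}^{-c}\prod_{\text{switches}}z_{d_\pi},$$
where $\varepsilon$ is a sign depending on the ruling.

Each orbit $O$ determines a sub-satellite $S(K,w_O)$ on $k_O$ strands. A strand whose original type corresponds to $j\in\mathbb Z/m_O$ has type $j+\mu(S)$ over $S$. Two strands thus have the same type exactly when they belong to the same orbit and have equal Maslov potentials mod $m_O$. Normality at a switch involves only the two eyes meeting there. So a typed ruling is the same as a choice of a reduced $m_O$-graded ruling of each $S(K,w_O)$.

We claim that $\varepsilon=1$. For odd $m$ this holds because $-1=1$ in $\mathbb F_q$. For even $m$, the orbit $O$ contributes $\omega_\sigma(-1)$ to the power
$$(c-1)k_O+\mathrm{length}(w_O)+\#\{\text{switches in }O\}.$$
Orient the sub-satellite by the parity of its Maslov potential. Its number of components is congruent to $k_O+\mathrm{length}(w_O)$ mod $2$. Each switch is an oriented smoothing, so it changes this number by one. Smoothing all switches leaves $ck_O$ eyes. Hence
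$$\#\{\text{switches in }O\}-ck_O\equiv k_O+\mathrm{length}(w_O)\pmod2,\tag{8}$$
and the exponent is even. We conclude that
$$\frac1{|G|}\sum_g\mathcal N_V(g^{\pm1})\,\mathrm{tr}(g\tau_w)=\prod_O\widetilde R^{m_O}(w_O)\big|_{z=z_{d_O}}.\tag{9}$$

Take the linear combination (4). The right side becomes $\prod_OR^{m_O}_{\Lambda|_O}(q^{d_O})$, which is real. Replacing $g$ by $g^{-1}$ in $\mathcal N_V$ conjugates the left side, so the exponent $\pm1$ is irrelevant. Orthogonality of characters gives (a). $\square$

**Proof of Theorem 1(b).** For a finite DGA $\mathcal B$, let $Z_i\mathcal B$ be its cycles of degree $i$ mod $m$. For an invertible $u\in Z_0\mathcal B$, put
$$\eta(\mathcal B,u)=\frac{\#\{\text{representations $f$ in $\mathcal B$ with } f(t)=u\}}{\prod_x|Z_{|x|}\mathcal B|}.$$

This ratio is preserved by a surjection of DGAs with acyclic kernel $J$. Indeed, lift a representation one chord at a time, in order of increasing action. The possible lifts of $f(x)$ form a coset of $Z_{|x|}J$. Moreover $|Z_i\mathcal B|=|Z_iJ|\,|Z_i(\mathcal B/J)|$.

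Choose a chain map $p:V\to H$ inducing the identity on cohomology. Let $\mathcal B$ be the DGA of endomorphisms of $\mathrm{Cone}(p)$ that preserve the subcomplex $H$. It surjects onto $\mathrm{End}(H)$ and onto $\mathrm{End}(V[1])\cong\mathrm{End}(V)$. The kernels are $\mathrm{Hom}(V[1],\mathrm{Cone}(p))$ and $\mathrm{Hom}(\mathrm{Cone}(p),H)$, and both are acyclic.

A homotopy between $pg$ and $g_*p$ gives an invertible cycle of $\mathcal B$ lifting both $g$ and $g_*$. Hence $\eta(\mathrm{End}\,V,-g)=\eta(\mathrm{End}\,H,-g_*)$. The unnormalized count for $V$ is therefore $q^{\sum_x\beta_{|x|}}$ times the count for $H$, where $\beta_i$ is the dimension of the boundaries of degree $i$ mod $m$ in $\mathrm{End}(V)$.

By Lemma 4, we may change the integer grading of $V$, keeping it fixed mod $m$, so that $d_V$ has degree exactly $1$. Then $\mathrm{End}(V)$ is the direct sum of $\mathrm{End}(H)$ and two-dimensional acyclic complexes. Such a complex, in homological degrees $i+1$ and $i$, contributes to $\nu(V)$ the amount
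$$\sum_x\big(\psi(|x|-i-1)+\psi(|x|-i)\big)=2\sum_x\big[\,|x|-i\big].$$
So $\nu(V)-\nu(H)=2\sum_x\beta_{|x|}$, and the normalized counts agree. $\square$

## 6. Proof of Theorem 2

We treat both cases together. For $m=1$, use the framed Kauffman skein in its Dubrovnik form. For $m=2$, use the framed HOMFLY-PT skein, and consider only pairings compatible with orientations. We work over $\mathbb Q(q^{1/2},a)$, and the empty link has value $1$.

We use the theorem of [FT, Ru]: *the skein value of a Legendrian link with its contact framing is a polynomial in $a^{-1}$, whose constant term is the $m$-graded ruling polynomial.*

Let $A$ be the skein algebra of tangles on $k$ strands. For $m=1$, take $k=|\lambda|$. For $m=2$, take $|\lambda|$ strands oriented one way and $|\kappa|$ the other way. Let $J\subset A$ be the ideal spanned by tangles factoring through fewer strands.

The algebra $A$ is semisimple, and $A/J$ is $\mathsf H_{|\lambda|}$ or $\mathsf H_{|\lambda|}\otimes\mathsf H_{|\kappa|}$ respectively [BW, KM]. Let $\epsilon$ be the central idempotent with $J=(1-\epsilon)A$. Lift $Y=Y_\lambda$, or $Y=Y_\lambda\otimes Y_\kappa$, to $A$ using positive permutation braids. Then $\epsilon Y$ is a primitive idempotent. The invariant $\mathbf F_\lambda$, or $\mathbf P_{\lambda,\kappa}$, is the value of the satellite with pattern $\epsilon Y$ [BB, HM].

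It therefore suffices to show that the satellite with pattern $\epsilon w$ specializes to $\widetilde R^m(w)$.

Cut the plat satellite along a vertical line just after $w$. It meets $N$ strands, of which $k$ adjacent ones form the *bundle* leaving $w$. Call a pairing of the $N$ points *thin* if it pairs two points of the bundle. Let $\mathcal S$ be the skein space of the left half-space with these endpoints.

Rotate one tangle by $\pi$ about the vertical axis, reverse its orientation if $m=2$, and glue it to another. This defines a symmetric bilinear form on $\mathcal S$. The idempotent $\epsilon$ is self-adjoint, because this rotation preserves $J$.

Let $T$ be a Legendrian half-front having only left cusps and crossings. Put $\mathbf r(T)=\sum z^{\#\text{switches}}\rho$, summed over its rulings, where $\rho$ is the pairing at the boundary. Declare the pairings to be orthonormal. The quoted theorem gives
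$$\langle T,T'\rangle|_{a^{-1}=0}=z^{-N/2}\ \mathbf r(T)\cdot\mathbf r(T').\tag{10}$$

**Step 1: a basis.** For each $\rho$ we construct a $\mathbb Z[z]$-combination $X_\rho$ of half-fronts with $\mathbf r(X_\rho)=\rho$. Choose a pair $i<j$ of $\rho$, inside the bundle if possible, and induct on $N$ and on $j-i$.

If $j=i+1$, add a left cusp to the element constructed for the remaining pairs. Otherwise, interchange positions $j-1$ and $j$ to get $\rho'$, with chosen pair $\{i,j-1\}$. Appending the corresponding crossing to $X_{\rho'}$ gives ruling vector $\rho$ or $\rho+z\rho'$. In the second case subtract $zX_{\rho'}$.

A skein space of tangles is spanned by any choice of one diagram with the minimal number of crossings for each pairing. So $\dim\mathcal S$ is at most the number of pairings. By (10), the $X_\rho$ are independent, and hence form a basis.

**Step 2: the kernel of $\epsilon$.** Let $\mathcal S_j$ be spanned by the diagrams that end, in the bundle, with a tangle from at most $k-2j$ points to $k$ points. The unknot has nonzero value, so by adding trivial circles we see that $\mathcal S_1=J\mathcal S=\ker\epsilon$. By construction, $X_\rho\in\mathcal S_1$ for thin $\rho$.

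For each choice of $j$ disjoint pairs in the bundle, fix one minimal tangle that creates those pairs. Modulo tangles factoring through fewer points, every tangle from $k-2j$ to $k$ points is a combination of braids followed by these fixed tangles.

Absorb the braid into the rest of the diagram, and expand the rest in the basis of Step 1 for $N-2j$ points. The thin terms give elements of $\mathcal S_{j+1}$. So $\dim\mathcal S_j/\mathcal S_{j+1}$ is at most the number of pairings with exactly $j$ pairs in the bundle. Summing over $j\ge1$ shows that the thin $X_\rho$ form a basis of $\ker\epsilon$.

**Step 3: specialization.** Let $\Gamma$ be the Gram matrix of the thin $X_\rho$. By (10), it specializes to $z^{-N/2}$ times the identity, so $\Gamma^{-1}$ is regular at $a^{-1}=0$. Since $\epsilon$ is a self-adjoint idempotent,
$$\langle\epsilon T,T'\rangle=\langle T,T'\rangle-\sum_{\rho,\rho'\text{ thin}}\langle T,X_\rho\rangle\,(\Gamma^{-1})_{\rho\rho'}\,\langle X_{\rho'},T'\rangle .$$
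This is regular at $a^{-1}=0$, with value
$$z^{-N/2}\sum_{\rho\text{ not thin}}\mathbf r(T)_\rho\,\mathbf r(T')_\rho.$$

Choose $T,T'$ that glue to the satellite. The last sum then counts the rulings that are reduced at one point of $K$, and these are exactly the reduced rulings. $\square$

The Corollary follows from Theorems 1 and 2, since $m_O\in\{1,2\}$ when $m\in\{1,2\}$.

## 7. Proof of Theorem 3

Write $\chi_{\sigma,\lambda}$ for the character whose label is supported at $\sigma$ with value $\lambda$. We use the following facts from [Gr, Ze].

- $\chi_\Lambda$ is the parabolic induction of the characters $\chi_{\sigma,\Lambda(\sigma)}$.
- Parabolic restriction of $\chi_{\sigma,\lambda}$ is given by the Littlewood–Richardson rule.
- For $d=d_\sigma$ and $n=d|\lambda|$, the degree formula reads
$$\frac{q^{n^2/2}}{|GL_n(\mathbb F_q)|}\,\chi_{\sigma,\lambda}(1)=s_{\lambda'}(q^{-d/2},q^{-3d/2},\dots).$$
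- The cuspidal representations of $GL_d(\mathbb F_q)$ correspond to the Frobenius orbits of size $d$ of characters $\theta$ of $\mathbb F_{q^d}^*$, and $\omega_\sigma=\theta|_{\mathbb F_q^*}$.

**(a)** For a class function $\phi$ on $GL_n(\mathbb F_q)$, put
$$\mathrm{ev}(\phi)=\sum_{|\alpha|=n}\frac{q^{\frac12\sum\alpha_j^2}}{|L_\alpha|}\,\phi(g_\alpha)\,y^\alpha.$$
The matrix $g_\alpha$ has $\prod_j\binom{\alpha_j}{\beta_j}_q$ invariant subspaces with eigenvalue multiplicities $\beta$. Also $q^{n^2/2}/|GL_n(\mathbb F_q)|=q^{n/2}/\prod_{i\le n}(q^i-1)$. It follows that $\mathrm{ev}$ takes parabolic induction to multiplication.

The $\zeta_j$ are distinct, so $\phi(g_\alpha)$ equals the value at $g_\alpha$ of the parabolic restriction of $\phi$ to $L_\alpha$. The second and third facts now give
$$\mathrm{ev}(\chi_{\sigma,\lambda})=s_{\lambda'}\big(\omega_\sigma(\zeta_j)\,y_j^{d}\,q^{d(1/2-i)}:\ 1\le j\le l,\ i\ge1\big).$$

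By Theorem 1, the left side of (a) is therefore $\prod_\sigma\Omega\big(\omega_\sigma(\zeta_j)y_j^{d_\sigma};q^{d_\sigma}\big)$. Its logarithm is
$$\sum_{r\ge1}\sum_\alpha\frac{E_\alpha(q^r)}{r\,z_r^2}\,y^{r\alpha}\sum_{\sigma:\ d_\sigma\mid r}d_\sigma\,\omega_\sigma(\zeta^\alpha)^{r/d_\sigma}.$$

Each character of $\mathbb F_{q^r}^*$ arises uniquely by composing the norm with a character of $\mathbb F_{q^d}^*$ of orbit size $d$, for some $d\mid r$. So the innermost sum equals $\sum_\theta\theta(\zeta^\alpha)$, taken over all characters of $\mathbb F_{q^r}^*$. This is $q^r-1$ if $\zeta^\alpha=1$, and $0$ otherwise. Since $(q^r-1)/z_r^2=1/(1-q^{-r})$, part (a) follows.

**(b)** By (a), over any finite extension of $\mathbb F_q$ there is no representation with $-f(t)=g_\beta$ and $\zeta^\beta\ne1$. So every representation with $-f(t)=g_\alpha$ is absolutely irreducible, and $L_\alpha/\mathbb F_q^*$ acts freely on the set of these representations.

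Under the hypothesis, the coefficient of $y^\alpha$ on the right side of (a) is $E_\alpha(q)/(1-q^{-1})$. Dividing the number of representations by $|L_\alpha|/(q-1)$ gives (b).

**(c)** Put $v=q^{1/2}$. We may assume that all $\alpha_j>0$.

Embed $\mathbb Z^l/\mathbb Z\alpha$ in $\overline{\mathbb Q}^{\,*}$, and reduce the images of the basis vectors modulo large primes. This gives eigenvalues as in (b) for infinitely many $q$, which we may take to be squares. A rational function over $\mathbb Q$ with integer values at infinitely many integers is a polynomial. So $E_\alpha\in\mathbb Q[v^{\pm1}]$ by (b).

The coefficients of $\Omega$ lie in $\mathbb Z((v^{-1}))$. Hence $\Omega=\prod_{i,\alpha}(1-v^iy^\alpha)^{-n_{i,\alpha}}$ with integers $n_{i,\alpha}$, and $E_\alpha=z^2\sum_in_{i,\alpha}v^i$. Thus $E_\alpha\in\mathbb Z[v^{\pm1}]$.

It remains to prove two symmetries. By (9), applied to the trivial cuspidal representation for infinitely many $q$, the functional $\widetilde R^m$ is a trace on $\mathsf H_k$. So $R^m_\lambda$ does not depend on the choice of primitive idempotent.

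- The automorphism $v\mapsto-v^{-1}$, $\tau_i\mapsto\tau_i$ fixes $z$ and transposes partitions. So $v\mapsto-v^{-1}$ sends $R^m_\lambda$ to $R^m_{\lambda'}$.
- The automorphism $v\mapsto-v$, $\tau_i\mapsto-\tau_i$ preserves partitions. By (8), it follows that $v\mapsto-v$ multiplies $R^m_\lambda$ by $(-1)^{|\lambda|}$.

The Schur functions in $\Omega$ transform in the same two ways, because the $r$-th power sum of their alphabet is $p_r(y)/(v^r-v^{-r})$. So $\Omega$ is invariant under both substitutions. Its coefficients are therefore rational functions of $q$ that are invariant under $q\mapsto q^{-1}$. By induction on $|\alpha|$, the same holds for $E_\alpha$. Hence $E_\alpha\in\mathbb Z[q+q^{-1}]=\mathbb Z[z^2]$. $\square$
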